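\documentclass[letterpaper,11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Chords, Total Positivity and Expectations of Martingale Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\blfootnote{\emph{Key Words}: diffusion, martingale, convexity, total positivity, embedding problem.}
\blfootnote{\emph{AMS Classification}: 60J60, 60J25, 60G44, 15B48.}

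\begin{abstract}
For a real valued martingale diffusion $X$, the function given by $f(t,X_t)=\E{g(X_T)|\F_t}$ is known to inherit monotonicity, Lipschitz continuity and convexity from $g$. We show that, for uniformly continuous $g$ and $s<t$, the function $f(s,\cdot)$ is a limit of functions obtained from $f(t,\cdot)$ by repeatedly replacing an arc of the graph by its chord. Consequently, a closed class of functions is preserved by all martingale diffusions if and only if it is stable under this operation. The result holds for Lowther's almost-continuous diffusions, and for no other martingales that are continuous in probability. We also prove a converse to the Karlin--McGregor theorem: a martingale law on $\R^2$ is the law of $(X_0,X_1)$ for an almost-continuous martingale diffusion if and only if it is totally positive. An example shows that the paths cannot be required to be continuous.
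\end{abstract}

\section{Introduction}

Let $X$ be a real valued Markov process, let $g(X_T)$ be integrable, and consider a function $f$ with
\begin{equation}\label{eq:f}
f(t,X_t)=\E{g(X_T)|\F_t},\qquad 0\le t\le T.
\end{equation}
We ask which properties pass from $g$ to $f(t,\cdot)$ when $X$ is a diffusion about whose coefficients nothing is assumed. For martingales three such properties are well known: monotonicity, Lipschitz continuity and convexity. This paper gives a description of $f$ from which all closed properties of this kind can be read off. It also identifies the joint distributions of $(X_t,X_T)$ that can occur.

Much of the interest comes from finance, where $f$ is the value of an option with payoff $g$. For solutions of
\begin{equation}\label{eq:sde}
dX_t=\sigma(t,X_t)\,dW_t,
\end{equation}
with $W$ a Brownian motion, convexity was obtained by PDE methods in \cite{BGW}, by stochastic flows in \cite{EJS}, by coupling in \cite{Hobson} and by a time change in \cite{JT}. Kijima \cite{Kijima} deduced monotonicity and convexity from the total positivity of transition densities, which goes back to Karlin and McGregor \cite{KM}. More recently, Jourdain and Pag\`es \cite{JP} have treated Lipschitz coefficients and path dependent payoffs, and Backhoff, Ley and Unterberger \cite{BLU} have given lower bounds for $\partial^2f/\partial x^2$ in terms of $\sigma$. The most general coefficient-free results that we know of are Lowther's \cite[Theorems 1.4--1.6]{L1}; see also the survey \cite{BPS}. They apply to the following processes.

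\begin{definition}[\cite{L1}]\label{def:acd}
An adapted cadlag process $X$ is an \emph{almost-continuous diffusion}, or ACD, if it is continuous in probability and has these two properties.
\begin{enumerate}
\item \emph{Strong Markov property.} To each bounded Borel $g$ and $t\ge0$ there corresponds a Borel $f$ such that $\E{g(X_{\tau+t})|\F_\tau}=f(\tau,X_\tau)$ at all finite stopping times $\tau$.
\item \emph{Almost-continuity.} If $Y,Z$ are independent copies of $X$ and $s<t$ then, almost surely on $\{Y_s<Z_s,\ Y_t>Z_t\}$, there is a $u\in(s,t)$ with $Y_u=Z_u$.
\end{enumerate}
\end{definition}

Every continuous strong Markov process is an ACD. As in \cite{L2}, we take each $\F_t$ to be universally complete, so that the hitting times used below are stopping times. The words `increasing' and `decreasing' are meant in the weak sense.

Our description of $f$ uses a single operation on graphs.

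\begin{definition}\label{def:chord}
For $a<b$, the \emph{chord operator} $C_{a,b}$ is given by
\[
C_{a,b}g(x)=\begin{cases}
\dfrac{(b-x)g(a)+(x-a)g(b)}{b-a},&\text{if }a<x<b,\\[1ex]
g(x),&\text{otherwise}.
\end{cases}
\]
Let $\CC$ be the set of finite products of chord operators, including the identity. For uniformly continuous $g\colon\R\to\R$ we write $h\preceq g$ if $Q_ng\to h$ pointwise for some sequence $Q_n\in\CC$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be an ACD martingale, $T>0$, and let $g\colon\R\to\R$ be uniformly continuous. Then there is a function $f\colon[0,T]\times\R\to\R$ satisfying \eqref{eq:f}, with $f(T,\cdot)=g$ and
\[
f(s,\cdot)\preceq f(t,\cdot)\qquad\text{for all }0\le s\le t\le T.
\]
\end{theorem}

The proof is in Section \ref{sec:exp}. With this theorem, checking that a property is preserved becomes an elementary matter. Here are some examples. The first contains \cite[Theorems 1.5 and 1.6]{L1}, and the count of sign changes in the second is the variation diminishing property, which is classical for regular diffusions \cite{Karlin}.

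\begin{corollary}\label{cor:examples}
In Theorem \ref{thm:main}, put $u=f(s,\cdot)$ and $v=f(t,\cdot)$ with $s\le t$, and let $\ell$ be any affine function.
\begin{enumerate}
\item If $v-\ell$ is increasing, decreasing or quasi-convex then so is $u-\ell$. If $v$ is convex then $u$ is convex and $u\ge v$.
\item The number of sign changes and the total variation of $u-\ell$ are at most those of $v-\ell$.
\item Every concave modulus of continuity for $v$ is one for $u$.
\item If $g$ is Lipschitz, then $\int\Phi(u')\,dx\le\int\Phi(v')\,dx$ for all convex $\Phi\ge0$, and the total variation of $u'$ is at most that of $v'$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each property is closed, and each functional is lower semicontinuous, under pointwise convergence. So we may take $u=C_{a,b}v$. If $v$ is convex then $u$ is the maximum of $v$ and an affine function. Lemma \ref{lem:chord} below gives the third statement, and shows that $u-\ell=(v-\ell)\circ\psi$ for an increasing $\psi$. This proves the first two statements.

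The functionals in the last statement are the suprema, over $x_0<\dots<x_m$, of $\sum\Phi(d_i)(x_i-x_{i-1})$ and of $\sum|d_{i+1}-d_i|$, where $d_i$ is the difference quotient over $[x_{i-1},x_i]$. These sums increase when points are added. In a sum for $u$ we may therefore include $a$ and $b$. Deleting the points between them then leaves the sum unchanged, and turns it into a sum for $v$.
\end{proof}

The next result shows that Theorem \ref{thm:main} misses no closed property, and that its hypothesis is necessary. A set $\mathcal S$ of uniformly continuous functions is called \emph{closed} if it contains every uniformly continuous pointwise limit of a sequence of its members. We say that $X$ \emph{preserves} $\mathcal S$ if, for all $g\in\mathcal S$ and $t<T$, equation \eqref{eq:f} holds with some $f(t,\cdot)\in\mathcal S$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item A closed set $\mathcal S$ is preserved by every ACD martingale if and only if $C_{a,b}\mathcal S\subseteq\mathcal S$ for all $a<b$. This condition is already necessary for $\mathcal S$ to be preserved by all martingale solutions of \eqref{eq:sde} with $\sigma=\sigma(x)$ smooth and compactly supported.
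\item Let $X$ be a cadlag martingale which is continuous in probability. If the conclusion of Theorem \ref{thm:main} holds for all $T$ and $g$, then $X$ is an ACD.
\end{enumerate}
\end{theorem}

Without the martingale property the answer takes the form of a mean value theorem, which sharpens the preservation of monotonicity.

\begin{theorem}\label{thm:mean}
Let $X$ be an ACD, $t<T$, and let $g\colon[-\infty,\infty]\to\R$ be continuous. Then there is an increasing $\psi\colon\R\to[-\infty,\infty]$ such that
\[
\E{g(X_T)|\F_t}=g(\psi(X_t)).
\]
\end{theorem}

Every increasing $\psi\colon\R\to\R$ occurs here, as is seen from the continuous strong Markov process $X_u=(1-u)X_0+u\psi(X_0)$, $0\le u\le1$. Theorems \ref{thm:sharp} and \ref{thm:mean} are also proved in Section \ref{sec:exp}.

These statements concern one function $g$ at a time. One would like to know the conditional expectation operators themselves or, equivalently, the possible joint laws. We call the law of $(\xi,\eta)$ a \emph{martingale law} if $\eta$ is integrable and $\E{\eta|\xi}=\xi$. For intervals, $I<J$ means that every point of $I$ is less than every point of $J$.

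\begin{definition}
A probability measure $\pi$ on $\R^2$ is \emph{totally positive} if
\[
\det\big(\pi(I_i\times J_j)\big)_{i,j=1}^n\ge0
\]
for every $n$ and all intervals $I_1<\dots<I_n$ and $J_1<\dots<J_n$.
\end{definition}

\begin{theorem}\label{thm:laws}
A probability measure on $\R^2$ is the law of $(X_0,X_1)$ for some ACD $X$ if and only if it is totally positive. For a martingale law $\pi$ the following are equivalent.
\begin{enumerate}
\item $\pi$ is totally positive.
\item $\pi$ is the law of $(X_0,X_1)$ for an ACD martingale $X$.
\item $\pi$ is a weak limit of laws of $(X_0,X_1)$, where $X$ solves \eqref{eq:sde} with $\sigma$ smooth and compactly supported.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:laws}. The necessity of total positivity is the argument of \cite{KM}, and its $2\times2$ case for ACDs is in \cite{L2}. What we add is sufficiency, with no assumption on densities, supports or rank. Its finite state ancestor is the factorization theorem of Whitney and Loewner \cite{Whitney,Loewner}, which is our main tool. That theorem was applied to birth and death chains by Frydman and Singer \cite{FS}, and was interpreted as corner cutting of polygons by Goodman and Micchelli \cite{GM}. Regarded as a Markov kernel, $C_{a,b}$ is the balayage of Chacon and Walsh \cite{CW}. The final passage to the limit uses the closure theorem of \cite{L2}, in the way that \cite{L3} uses it to fit one dimensional marginals.

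It is natural to hope that $X$ can be taken continuous in the second statement of Theorem \ref{thm:laws}. This is false, even for a law whose marginals have smooth positive densities. Let $U$ be standard normal, and let $V-U$ be independent of $U$ and exponentially distributed with mean $1$.

\begin{theorem}\label{thm:example}
The law of $(U+1,V)$ is a totally positive martingale law. If $X$ is any ACD martingale with $X_0=U+1$ and $X_1=V$, then for each $t\in(0,1)$ there is a constant $c\in[-\infty,\infty]$ such that, almost surely,
\begin{equation}\label{eq:wave}
X_t=\begin{cases}
U+1,&\text{if }c<U,\\
c+1,&\text{if }U<c<V,\\
V,&\text{if }V<c.
\end{cases}
\end{equation}
In particular $X$ jumps on the event $\{X_1<X_0\}$, so no continuous strong Markov martingale has this joint law.
\end{theorem}

Processes of the form \eqref{eq:wave} are among the Az\'ema--Yor type martingales used in \cite[Section 3]{L3}. The point of the theorem, proved in Section \ref{sec:jumps}, is that there is no other choice. Thus the joint laws of continuous martingale diffusions form a proper dense subset of the totally positive martingale laws. We do not characterize this subset.

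\section{Total Positivity}

For a probability measure $\pi$ on $\R^2$ we write $\mu$ for its first marginal and $\pi_x$ for the conditional law of the second coordinate. We begin by checking that the Karlin--McGregor argument needs no more than Definition \ref{def:acd}.

\begin{lemma}\label{lem:km}
If $X$ is an ACD and $s<t$, then the law $\pi$ of $(X_s,X_t)$ is totally positive.
\end{lemma}
\begin{proof}
Fix $I_1<\dots<I_n$ and $J_1<\dots<J_n$, and put $g_j=1_{J_j}$. By \cite[Lemma 2.1]{L1} there are Borel functions $h_j$, which we may take to be bounded, such that $h_j(\tau,X_\tau)=\E{g_j(X_t)|\F_\tau}$ on $\{\tau\le t\}$ for every stopping time $\tau$. Let $X^1,\dots,X^n$ be the independent copies of $X$ on the $n$-fold product space, and set
\[
A=\{X^i_s\in I_i\text{ for all }i\},\qquad
\tau=\inf\{u\ge s: X^i_u\ge X^{i+1}_u\text{ for some }i\}.
\]
If the infimum is finite then it is attained, by right-continuity. On $A\cap\{\tau<\infty\}$ we almost surely have $X^i_\tau=X^{i+1}_\tau$ for some $i$. Otherwise some pair would have $X^i<X^{i+1}$ on $[s,\tau)$ and $X^i>X^{i+1}$ on $[\tau,v]$ for a rational $v>\tau$, which almost-continuity excludes.

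Let $p$ be a permutation. With all coordinates but the $i$th held fixed, $\tau$ is a stopping time for $X^i$, by the measurable projection theorem. The event $A\cap\{\tau\le t\}$ and the variables $g_j(X^k_t)$ and $h_j(\tau,X^k_\tau)$ with $k\ne i$ are then $\F_\tau$-measurable. Using Fubini's theorem we can therefore replace the factors one at a time to obtain
\[
\E{1_{A\cap\{\tau\le t\}}\prod_i g_{p(i)}(X^i_t)}=\E{1_{A\cap\{\tau\le t\}}\prod_i h_{p(i)}(\tau,X^i_\tau)}.
\]
Multiply by the sign of $p$ and sum. The right hand side gives zero, as the matrix $(h_j(\tau,X^i_\tau))$ has two equal rows. Hence
\[
\det\big(\pi(I_i\times J_j)\big)=\E{1_A\det\big(g_j(X^i_t)\big)}=\E{1_{A\cap\{\tau>t\}}\det\big(g_j(X^i_t)\big)}.
\]
On $\{\tau>t\}$ we have $X^1_t<\dots<X^n_t$, so the last determinant equals $\prod_ig_i(X^i_t)\ge0$.
\end{proof}

\begin{lemma}\label{lem:tp}
\begin{enumerate}
\item Total positivity is preserved by weak limits, by exchanging the coordinates, and by applying increasing maps to the coordinates.
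\item If $\pi$ is totally positive and $J<J'$ are intervals, then
\[
\pi_x(J)\pi_{x'}(J')\ge\pi_x(J')\pi_{x'}(J)
\]
for all $x<x'$ in a set of full $\mu$-measure.
\end{enumerate}
\end{lemma}
\begin{proof}
The determinant inequalities pass to a weak limit when no endpoint of the intervals is an atom of a limiting marginal. For general intervals, move closed right endpoints and open left endpoints to the right by $\epsilon$, and the other endpoints to the left by $\epsilon$. This keeps the intervals in order for small $\epsilon$, and we can let $\epsilon\to0$ while avoiding the atoms. Exchanging the coordinates transposes the matrix, and preimages of ordered intervals under an increasing map are ordered intervals or empty.

For the second statement, apply the $2\times2$ inequality to the dyadic intervals of length $2^{-n}$ containing $x$ and $x'$. Divide by their $\mu$-measures and use martingale convergence.
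\end{proof}

The next lemma reduces general totally positive laws to martingale laws. We write $\phi=\tanh$, regarded as a homeomorphism from $[-\infty,\infty]$ to $[-1,1]$.

\begin{lemma}\label{lem:reduce}
Let $(\xi,\eta)$ have a totally positive law. There is an increasing $m\colon\R\to[-1,1]$ such that $(m(\xi),\phi(\eta))$ has a totally positive martingale law, and $\xi,\eta$ are conditionally independent given $m(\xi)$.
\end{lemma}
\begin{proof}
Take $J=(-\infty,y]$ and $J'=(y,\infty)$ in Lemma \ref{lem:tp}, for all rational $y$. This shows that $\pi_x$ is stochastically increasing in $x$ on a set $S$ of full measure. So $m(x)=\int\phi\,d\pi_x$ is increasing on $S$, and extends to an increasing function on $\R$. As $\phi$ is strictly increasing, two stochastically ordered laws giving it the same integral are equal. Therefore each $\pi_x((y,\infty))$ is, on $S$, an increasing function of $m(x)$. This gives the conditional independence. The martingale property is clear, and total positivity follows from Lemma \ref{lem:tp}.
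\end{proof}

\section{Chord Operators}

In this section we show that every totally positive martingale law is approximated by products of chord operators. Let $d$ denote the Wasserstein distance, so that $d(\alpha,\beta)$ is the supremum of $\int g\,d\alpha-\int g\,d\beta$ over $1$-Lipschitz $g$. Recall that a uniformly continuous function on $\R$ has a concave modulus of continuity, and grows at most linearly.

\begin{lemma}\label{lem:chord}
Let $Q\in\CC$ and let $g$ be continuous.
\begin{enumerate}
\item $Q$ is a Markov kernel, and the measure $Q(x)$ has finite support and mean $x$. Also, $Qg=g$ outside a bounded interval.
\item $Qg=g\circ\psi$ for some increasing $\psi\colon\R\to\R$.
\item Any concave modulus of continuity $\omega$ for $g$ is one for $Qg$. In particular, $d(Q(x),Q(x'))\le|x-x'|$.
\item If $g$ is uniformly continuous, then $\{h:h\preceq g\}$ consists of uniformly continuous functions and is closed under pointwise limits of sequences. The relation $\preceq$ is transitive.
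\end{enumerate}
\end{lemma}
\begin{proof}
For the first three statements it suffices to take $Q=C_{a,b}$, and the first is clear. For the second, let $\psi(x)=x$ outside $(a,b)$. For $x\in(a,b)$ let $\psi(x)$ be the first point of $[a,b]$ at which $g$ takes the value $Qg(x)$. By the intermediate value theorem this exists and is increasing in $x$.

If $x,y\in[a,b]$ then $|Qg(x)-Qg(y)|\le|x-y|\omega(b-a)/(b-a)\le\omega(|x-y|)$. If $x=\lambda a+(1-\lambda)b$ lies in $[a,b]$ and $y$ does not, then
\[
|Qg(x)-Qg(y)|\le\lambda\omega(|a-y|)+(1-\lambda)\omega(|b-y|)\le\omega(|x-y|).
\]
This proves the third statement.

The functions $Qg$ thus share a modulus of continuity, and so do their limits. On such a family pointwise convergence agrees with locally uniform convergence, which is metrizable. So $\{h:h\preceq g\}$ is closed. Finally, $Q_ng\to h$ implies $QQ_ng\to Qh$ by the first statement, and transitivity follows.
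\end{proof}

A matrix is \emph{totally nonnegative} if all of its minors are nonnegative. We use two classical facts about square matrices \cite{Whitney,Loewner}, for which see also \cite{Pinkus}.
\begin{itemize}
\item Every totally nonnegative matrix is a limit of matrices all of whose minors are strictly positive.
\item Every nonsingular totally nonnegative matrix is a finite product of diagonal matrices with positive diagonal and matrices $I+aE_{i,i\pm1}$ with $a>0$. Here $E_{i,j}$ is the matrix unit.
\end{itemize}

\begin{lemma}\label{lem:matrix}
Let $P$ be a nonsingular, totally nonnegative, stochastic $N\times N$ matrix. Let $y_1<\dots<y_N$ and $x_i=\sum_jP_{ij}y_j$. Then there is a $Q\in\CC$ with $Q(x_i)=\sum_jP_{ij}\delta_{y_j}$ for every $i$.
\end{lemma}
\begin{proof}
Write $P=A_1\cdots A_m$ with factors as above. Let $D_k$ be the diagonal matrix formed from the row sums of $A_{k+1}\cdots A_m$. These are positive, and $D_0=D_m=I$. The matrices $P_k=D_{k-1}^{-1}A_kD_k$ are stochastic, have product $P$, and have their zeros in the same places as $A_k$. After discarding identity matrices, each $P_k$ differs from $I$ in a single row $i$. That row has two positive entries, in column $i$ and in a neighbouring column $i'$.

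Put $z^m=y$ and $z^{k-1}=P_kz^k$, so that $z^0=x$. Suppose that $z^k$ is strictly increasing. The vector $z^{k-1}$ differs from it only in coordinate $i$, and $z^{k-1}_i$ lies strictly between $z^k_i$ and $z^k_{i'}$. So $z^{k-1}$ is also strictly increasing, and $z^{k-1}_i$ is its only coordinate strictly between those two points. If $C_k$ is the chord operator with endpoints $z^k_i$ and $z^k_{i'}$, it follows that
\[
C_k(z^{k-1}_l)=\sum_j(P_k)_{lj}\,\delta_{z^k_j}\qquad(1\le l\le N).
\]
Now take $Q=C_1\cdots C_m$.
\end{proof}

\begin{lemma}\label{lem:approx}
If $\pi$ is a totally positive martingale law, then there are $Q_n\in\CC$ such that
\[
\int d(Q_n(x),\pi_x)\,\mu(dx)\to0 .
\]
\end{lemma}
\begin{proof}
Let $(\xi,\eta)$ have law $\pi$. For fixed $n$, cut $\R$ at the points $k2^{-n}$, $|k|\le n2^n$, into half-open intervals $I_1<\dots<I_N$. Let $\iota(x)$ be the index of the interval containing $x$. Put $y_j=\E{\eta|\eta\in I_j}\in I_j$, choosing any point of $I_j$ if this event is null. Then $\eta_n=y_{\iota(\eta)}$ tends to $\eta$ in $L^1$, by martingale convergence.

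The matrix $(\pi(I_i\times I_j))$ is totally nonnegative. Approximate it by a matrix with strictly positive minors, and normalize the rows. This gives a matrix $P$ as in Lemma \ref{lem:matrix}. By making the approximation close enough, we ensure that $\kappa_i=\sum_jP_{ij}\delta_{y_j}$ is within distance $1/n$ of the law of $\eta_n$ given $\xi\in I_i$, whenever $\mu(I_i)>0$. Let $x_i$ be the mean of $\kappa_i$, and choose $Q_n\in\CC$ with $Q_n(x_i)=\kappa_i$.

For almost every $x$ the mean of $\pi_x$ is $x$, so $|x-x_i|\le d(\kappa_i,\pi_x)$. By Lemma \ref{lem:chord},
\[
d(Q_n(x),\pi_x)\le|x-x_i|+d(\kappa_i,\pi_x)\le2d(\kappa_i,\pi_x).
\]
We use this with $i=\iota(x)$. Since $d$ is the $L^1$ distance between distribution functions,
\begin{multline*}
\int d(\kappa_{\iota(x)},\pi_x)\,\mu(dx)\le\frac1n+\E{|\eta_n-\eta|}\\
+\int_\R\E{\big|\PP(\eta\le y|\iota(\xi))-\PP(\eta\le y|\xi)\big|}\,dy .
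\end{multline*}
The last integrand tends to zero for each $y$, by martingale convergence. It is bounded by $2\min(\PP(\eta\le y),\PP(\eta>y))$, which is integrable because $\eta$ is. So the right hand side tends to zero.
\end{proof}

In the other direction, chord operators are limits of smooth diffusions.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item Let $\sigma\colon\R\to\R$ be smooth, positive on $(a,b)$ and zero elsewhere, and let $S_u$ be the transition kernel of $dX=\sigma(X)\,dW$ over time $u$. Then $d(S_u(x),C_{a,b}(x))$ is bounded by $b-a$, and tends to zero as $u\to\infty$.
\item Given $Q\in\CC$, a probability measure $\mu$ and $\epsilon>0$, there is a smooth compactly supported $\sigma$ for which the transition kernel $S$ of \eqref{eq:sde} over $[0,1]$ satisfies $\int d(S(x),Q(x))\,\mu(dx)<\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
A solution started outside $(a,b)$ is constant. One started at $x\in(a,b)$ is a martingale in $[a,b]$, so it converges and $\int_0^\infty\sigma(X_u)^2\,du<\infty$. Its limit therefore lies in $\{a,b\}$ and has mean $x$. This proves the first statement.

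Now let $Q=C_1\cdots C_m$. Let $\sigma_k$ correspond to $C_k$ as in the first statement, and let $S^k$ be its kernel over a time $u_k$. As $C_{k+1}\cdots C_m$ preserves $1$-Lipschitz functions, telescoping gives
\[
\int d(S^1\cdots S^m(x),Q(x))\,\mu(dx)\le\sum_{k=1}^m\int d(S^k(y),C_k(y))\,(\mu S^1\cdots S^{k-1})(dy).
\]
Choose $u_1,\dots,u_m$ in turn to make each term less than $\epsilon/m$. Then set $\sigma(t,x)=\sum_k\lambda_k(t)\sigma_k(x)$, where $\lambda_k$ is smooth, supported in $((k-1)/m,k/m)$, and satisfies $\int\lambda_k^2\,dt=u_k$.
\end{proof}

\section{Conditional Expectations}\label{sec:exp}

For one pair of times, Theorem \ref{thm:main} follows quickly from Lemma \ref{lem:approx}. To treat all times together we must extend $f(t,\cdot)$ consistently outside $\Supp(X_t)$, and this requires some control of slopes at infinity. For uniformly continuous $h$, let $\Lambda_\pm(h)$ be the set of limit points of $h(x)/x$ as $x\to\pm\infty$. It is a nonempty compact interval.

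\begin{lemma}\label{lem:step}
Let $X$ be an ACD martingale, $s<t$, and let $h$ be uniformly continuous. There is a $k\preceq h$ with $k(X_s)=\E{h(X_t)|\F_s}$ which has the following property. If $\bar k$ is obtained from $k$ by linear interpolation across the bounded components of $\R\setminus\Supp(X_s)$, then $\bar k\preceq h$ and $\Lambda_\pm(\bar k)\subseteq\Lambda_\pm(h)$.
\end{lemma}
\begin{proof}
Let $\pi$ be the law of $(X_s,X_t)$. By Lemmas \ref{lem:km} and \ref{lem:approx}, and after passing to a subsequence, there are $Q_n\in\CC$ with $d(Q_n(x),\pi_x)\to0$ for $\mu$-almost every $x$. At such points $Q_nh(x)\to\int h\,d\pi_x$. Fix one of them, $x_0\in\Supp(X_s)$. The functions $Q_nh$ are equicontinuous and bounded at $x_0$, so a further subsequence converges everywhere to some $k\preceq h$. The Markov property gives $k(X_s)=\E{h(X_t)|\F_s}$. Applying chord operators to the bounded components one after another shows that $\bar k\preceq k\preceq h$.

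Let $\beta>\max\Lambda_+(h)$, and put $w(y)=\max(-y,0)$. There are constants $c_1,c_2\ge0$ with $h(y)\le c_1+\beta y+c_2w(y)$ for all $y$. As $Q_nw$ is decreasing,
\[
Q_nh(x)\le c_1+\beta x+c_2Q_nw(x_0)\qquad(x\ge x_0),
\]
and the last term converges. So $k(x)\le c_3+\beta x$ on $[x_0,\infty)$ for some $c_3$, and this bound survives the interpolation. Hence $\max\Lambda_+(\bar k)\le\max\Lambda_+(h)$. The other three inequalities follow on changing the signs of $h$ and $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $S_t=\Supp(X_t)$. For $t<T$, let $k_t$ be the interpolated function given by Lemma \ref{lem:step} for $h=g$ and the times $t<T$. Put $k_T=g$. Any continuous function $k$ with $k(X_t)=\E{g(X_T)|\F_t}$ agrees with $k_t$ on $S_t$.

Suppose that $s<t\le T$ and that $S_s$ is unbounded above. Apply Lemma \ref{lem:step} to $h=k_t$. The resulting $\bar k$ agrees with $k_s$ on $S_s$, and hence on a half-line $[x_0,\infty)$. So $\Lambda_+(k_s)\subseteq\Lambda_+(k_t)$. Thus the compact intervals $\Lambda_+(k_t)$, for which $t=T$ or $S_t$ is unbounded above, are nested. Let $\alpha_+$ be a point common to them all, and choose $\alpha_-$ in the same way at $-\infty$.

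For a function $u$, let $E_tu$ be the function which equals $u$ on $S_t$ and is extended affinely over each component of $\R\setminus S_t$ as follows. It interpolates across the bounded components, and has slope $\alpha_+$ above $\sup S_t$ and slope $\alpha_-$ below $\inf S_t$. Define
\[
f(t,\cdot)=E_tk_t\quad(t<T),\qquad f(T,\cdot)=g.
\]
Then \eqref{eq:f} holds. For every $t\le T$, the number $\alpha_\pm$ is a limit point of $f(t,x)/x$ as $x\to\pm\infty$.

Next, if $u$ is uniformly continuous and $\alpha_\pm\in\Lambda_\pm(u)$, then $E_su\preceq u$. To see this, apply to $u$ the chord operators of the first $n$ bounded components of $\R\setminus S_s$. If $b=\sup S_s$ is finite, also apply $C_{b,x_n}$, where $x_n\to\infty$ and $u(x_n)/x_n\to\alpha_+$. Do likewise on the left. The resulting functions converge pointwise to $E_su$.

Now let $s<t$, and suppose that $h=f(t,\cdot)$ is uniformly continuous. By Lemma \ref{lem:step} there are $Q_n\in\CC$ such that $Q_nh$ converges to a function agreeing with $k_s$ on $S_s$. Hence $E_sQ_nh\to f(s,\cdot)$ pointwise. Since $Q_nh=h$ outside a bounded interval, $\alpha_\pm\in\Lambda_\pm(Q_nh)$, and so $E_sQ_nh\preceq Q_nh\preceq h$. Lemma \ref{lem:chord} now gives $f(s,\cdot)\preceq h$. Taking $t=T$ shows that every $f(s,\cdot)$ is uniformly continuous, so the argument applies to all $t$.
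\end{proof}

For the second part of Theorem \ref{thm:sharp} we follow the method of \cite{L2}. We use its Lemma 3.2, which says that a cadlag process that is continuous in probability is almost-continuous provided that
\begin{multline}\label{eq:crit}
\E{F1_{\{X_s<a,\,X_t\in J'\}}}\E{G1_{\{X_s>a,\,X_t\in J\}}}\\
\le\E{F1_{\{X_s<a,\,X_t\in J\}}}\E{G1_{\{X_s>a,\,X_t\in J'\}}}
\end{multline}
for all $s<t$, real $a$, bounded open intervals $J<J'$ and nonnegative $\F_s$-measurable $F,G$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
A closed set that is stable under chord operators is preserved, by Theorem \ref{thm:main}. Conversely, take $\sigma$ and $S_u$ as in the first part of Lemma \ref{lem:smooth}, and let $X_0$ be normally distributed. Suppose that this process preserves $\mathcal S$, and let $g\in\mathcal S$. The continuous function $S_ug$ agrees almost everywhere with a member of $\mathcal S$, so it belongs to $\mathcal S$. As $u\to\infty$ it converges pointwise to $C_{a,b}g$, which is therefore in $\mathcal S$.

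For the second statement, we first prove the strong Markov property. Let $g$ be bounded and $1$-Lipschitz, and fix $t>0$. For dyadic $u$ choose $H(u,\cdot)\preceq g$ with $H(u,X_u)=\E{g(X_{u+t})|\F_u}$. These functions are uniformly bounded and $1$-Lipschitz. Write $u_n=2^{-n}(\lfloor2^nu\rfloor+1)$. For a finite stopping time $\tau$,
\[
\E{g(X_{\tau_n+t})|\F_\tau}=\E{H(\tau_n,X_{\tau_n})|\F_\tau}.
\]
As $n\to\infty$, the left hand side tends almost surely to $\E{g(X_{\tau+t})|\F_\tau}$. The difference between the right hand side and $H(\tau_n,X_\tau)$ tends to zero. So $f(u,x)=\limsup_nH(u_n,x)$ is as required in Definition \ref{def:acd}. The monotone class theorem extends this to bounded Borel $g$.

Now let $g_1,g_2\ge0$ be Lipschitz and vanish outside $J$ and $J'$ respectively. Let $f_i$ be continuous with $f_i(X_s)=\E{g_i(X_t)|\F_s}$. For $\lambda>0$, the function $u=g_2-\lambda g_1$ admits no pair $x<x'$ with $u(x)>0>u(x')$. By Lemma \ref{lem:chord}, neither does any function $\preceq u$. So $f_2-\lambda f_1$ admits no such pair in $\Supp(X_s)$. As $\lambda$ is arbitrary,
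\[
f_2(x)f_1(x')\le f_1(x)f_2(x')\qquad\text{for }x<x'\text{ in }\Supp(X_s).
\]
Integrating this inequality, and letting $g_1\uparrow1_J$ and $g_2\uparrow1_{J'}$, gives \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Apply Lemma \ref{lem:reduce} to $(\xi,\eta)=(X_t,X_T)$. Let $G=g\circ\phi^{-1}$ on $[-1,1]$, extended continuously by constants outside this interval. By Lemma \ref{lem:approx} there are $Q_n\in\CC$ such that, almost surely,
\[
Q_nG(m(\xi))\to\E{g(\eta)|m(\xi)}=\E{g(\eta)|\xi}=\E{g(X_T)|\F_t}.
\]
By Lemma \ref{lem:chord}, $Q_nG=G\circ\psi_n$ with $\psi_n$ increasing, and we may truncate $\psi_n$ to take values in $[-1,1]$. By Helly's selection theorem, a subsequence converges everywhere to an increasing function $\psi_\infty$. Set $\psi=\phi^{-1}\circ\psi_\infty\circ m$.
\end{proof}

\section{Joint Distributions}\label{sec:laws}

We now prove Theorem \ref{thm:laws}. We need Lowther's closure theorem \cite[Corollary 1.3]{L2}: if a sequence of ACD martingales converges, in finite dimensional distributions on a dense set of times, to a cadlag process which is continuous in probability, then the limit is an ACD under its natural filtration. Our task is to run the approximating diffusions at speeds that make the limit continuous in probability.

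\begin{proof}[Proof of Theorem \ref{thm:laws}]
The law of $(X_0,X_1)$ is totally positive for every ACD, by Lemma \ref{lem:km}. Together with Lemma \ref{lem:tp}, this shows that statements 2 and 3 each imply statement 1.

Let $\pi$ be a totally positive martingale law. By Lemmas \ref{lem:approx} and \ref{lem:smooth}, there are solutions $X^n$ of \eqref{eq:sde} with smooth compactly supported coefficients and initial law $\mu$, whose transition kernels $P_n$ over $[0,1]$ satisfy
\[
\int d(P_n(x),\pi_x)\,\mu(dx)\to0.
\]
So the law of $(X^n_0,X^n_1)$ tends weakly to $\pi$, which is statement 3. Moreover, the law of $X^n_1$ converges in the metric $d$. The variables $X^n_1$ are therefore uniformly integrable and, by the martingale property, so are the variables $X^n_u$ for $u\le1$.

Put $\theta(x)=\sqrt{1+x^2}$ and $v_n(u)=\E{\theta(X^n_u)-\theta(X^n_0)}$. Each $v_n$ is continuous and increasing, and $K=1+\sup_nv_n(1)$ is finite. Let $\gamma_n$ be the inverse of the homeomorphism $u\mapsto(u+v_n(u))/(1+v_n(1))$ of $[0,1]$. The processes $Y^n_r=X^n_{\gamma_n(r\wedge1)}$ are continuous strong Markov martingales, and
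\begin{equation}\label{eq:clock}
0\le\E{\theta(Y^n_{r'})}-\E{\theta(Y^n_r)}\le K(r'-r)\qquad(r\le r').
\end{equation}
Along a subsequence, their finite dimensional distributions at rational times converge to those of a process $Y$. By uniform integrability, $Y$ is a martingale and satisfies \eqref{eq:clock}. It has one-sided limits $Y_{r\pm}$ along the rationals, almost surely and in $L^1$, where we set $Y_{0-}=Y_0$. For each real $r\ge0$ we have $\E{Y_{r+}|Y_{r-}}=Y_{r-}$, while \eqref{eq:clock} gives $\E{\theta(Y_{r+})}=\E{\theta(Y_{r-})}$. Since $\theta$ is strictly convex, $Y_{r+}=Y_{r-}$ almost surely. For rational $r$ the same argument shows that both equal $Y_r$. Thus $Y$ extends to a cadlag martingale which is continuous in probability. By the closure theorem it is an ACD, and $(Y_0,Y_1)$ has law $\pi$. This is statement 2.

Finally, let $\pi$ be any totally positive law, of $(\xi,\eta)$ say, and take $m$ from Lemma \ref{lem:reduce}. By what we have just proved, there is an ACD martingale $M$, constant after time $1$, such that $(M_0,M_1)$ has the law of $(m(\xi),\phi(\eta))$. The martingales $1\pm M$ have strictly positive final values, so $M$ and its left limits stay in $(-1,1)$. Add an independent uniform variable to the initial $\sigma$-algebra, which keeps $M$ strong Markov \cite[Lemma 2.2]{L1}. Using it, we can realize $\xi$ so that $m(\xi)=M_0$ and so that $\xi$ is conditionally independent of $M$ given $M_0$. By Lemma \ref{lem:reduce}, $(\xi,\phi^{-1}(M_1))$ has law $\pi$. Define
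\[
X_u=\begin{cases}
(1-2u)\xi+2u\,\phi^{-1}(m(\xi)),&\text{if }u\le1/2,\\
\phi^{-1}(M_{2u-1}),&\text{if }u\ge1/2,
\end{cases}
\]
with the filtration of $M$ taken at time $(2u-1)_+$. This process is cadlag and continuous in probability, and $(X_0,X_1)$ has law $\pi$.

For $u<1/2$, $X_u$ is a strictly increasing function of $\xi$, so $\xi$ is a Borel function of $(u,X_u)$. The conditional law of the whole path, given the information available before time $1/2$, depends only on $\xi$. This gives the strong Markov property on $\{\tau<1/2\}$, and on $\{\tau\ge1/2\}$ it is inherited from $M$. Two copies of $X$ keep their order up to time $1/2$, except that they may meet at that time. So a crossing without meeting would produce one for two copies of $M$. Hence $X$ is an ACD.
\end{proof}

\section{The Need for Jumps}\label{sec:jumps}

It remains to treat the example. The idea is that $U$ and $V$ are independent given $U<c<V$, and that total positivity then forces one of them to be independent of $X_t$.

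\begin{proof}[Proof of Theorem \ref{thm:example}]
The pair $(U,V)$ has density $\rho(u)e^{-v}1_{\{u<v\}}$, where $\rho$ is strictly positive. For increasing sequences $(u_i)$ and $(v_j)$, the determinant of $(1_{\{u_i<v_j\}})$ is $0$ or $1$. Integrating gives total positivity. Also, $\E{V|U}=U+1$.

Let $X$ be as in the theorem, and put $Z=X_t$. Let $L_z$ and $R_z$ be the laws of $U$ and $V$ given $Z=z$, so that $R_z$ has mean $z$. By the Markov property, $U$ and $V$ are conditionally independent given $Z$. As $U<V$, for almost every $z$ we have
\[
l(z):=\sup\Supp(L_z)\le\inf\Supp(R_z)=:r(z).
\]

Fix a rational $q$, and let $\PP_q$ be $\PP$ conditioned on $\{U<q<V\}$. Under $\PP_q$ the variables $U$ and $V$ are independent, and they are also conditionally independent given $Z$. So for $u<q<v$ the variables
\[
\PP_q(U>u|Z)=\frac{L_Z((u,q))}{L_Z((-\infty,q))},\qquad
\PP_q(V>v|Z)=\frac{R_Z((v,\infty))}{R_Z((q,\infty))}
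\]
are uncorrelated. By Lemmas \ref{lem:km} and \ref{lem:tp}, both are increasing functions of $Z$ outside a null set. Two bounded increasing functions of one random variable have strictly positive covariance unless one of them is almost surely constant. Hence either the first variable is constant for every $u$, or the second is constant for every $v$. In other words, at least one of the following statements holds for almost all $z$, where the multiples may be zero.
\begin{itemize}
\item[$(A_q)$] If $R_z((q,\infty))>0$, then $L_z$ is a multiple of $\rho(u)\,du$ on $(-\infty,q)$.
\item[$(B_q)$] If $L_z((-\infty,q))>0$, then $R_z$ is a multiple of $e^{-v}\,dv$ on $(q,\infty)$.
\end{itemize}

Statements $(B_q)$ and $(A_{q'})$ cannot both hold with $q<q'$. Indeed, for $z$ in a set of positive probability we have $L_z((-\infty,q))>0$ and $R_z((q,q'))>0$. For such $z$, $(B_q)$ gives $R_z((q',\infty))>0$, and then $(A_{q'})$ gives $l(z)\ge q'>r(z)$, which is impossible. So there is a $c\in[-\infty,\infty]$ such that $(A_q)$ holds for all rational $q<c$ and $(B_q)$ holds for all rational $q>c$. Outside a null set of $z$ there are three cases.

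Suppose that $l(z)>c$. If $L_z$ were not a point mass, there would be a rational $q\in(c,l(z))$ with $L_z((-\infty,q))>0$. By $(B_q)$, $R_z$ would then charge $(q,l(z))$, contradicting $l(z)\le r(z)$. So $L_z=\delta_{l(z)}$, and $R_z$ is carried by $(l(z),\infty)$ because $U<V$. Letting $q\downarrow l(z)$ in $(B_q)$ shows that $R_z$ is the exponential law shifted to start at $l(z)$. Its mean is $z=l(z)+1$. In this case $U>c$ and $Z=U+1$.

Suppose that $r(z)<c$. If $R_z$ were not a point mass, there would be a rational $q\in(r(z),c)$ with $R_z((q,\infty))>0$. By $(A_q)$, $L_z$ would charge $(r(z),q)$, again a contradiction. So $R_z=\delta_z$, and in this case $Z=V<c$.

Otherwise $l(z)\le c\le r(z)$, and $c$ is finite. Neither $U$ nor $V$ has an atom at $c$, so in this case $U<c<V$. Letting $q\downarrow c$ in $(B_q)$ shows that $R_z$ is the exponential law shifted to start at $c$. Hence $Z=c+1$. This proves \eqref{eq:wave}.

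By \eqref{eq:wave}, $X_t$ lies almost surely in the closed set $\{X_1\}\cup[X_0,\infty)$. By right-continuity, this holds for all $t\in[0,1]$ simultaneously. On the event $\{X_1<X_0\}$, which has probability $1-e^{-1}$, the path therefore goes from $X_0$ to $X_1$ without entering the interval between them.
\end{proof}

\end{document}
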